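\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\tv}{\mathrm{d}}
\newcommand{\sprod}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Exponential chromatic numbers\\ for zonotopes that tile space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A centrally symmetric polytope defines a graph on $\R^n$, in which two points are adjacent when their difference lies on the boundary.
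If the polytope tiles space by translation, then $2^n$ colors suffice, and a conjecture of Bachoc and Robins predicts that no measurable coloring does better.
Even exponential growth has been established only for special, highly symmetric families.

We prove that every zonotope tiling $\R^n$ requires more than $e^{n/24}$ colors.
This covers the Vorono\"{i} cells of all lattices of Vorono\"{i}'s first kind and of all flow lattices.
The colorings need not be measurable, and the polytope needs no symmetry beyond the central one.
The proof combines an entropy inequality for graphical zonotopes, exponentially large cliques for their duals, and Seymour's decomposition of regular matroids.

For tiling zonotopes with $n+o(n)$ generators, we obtain the conjectured growth $2^{n-o(n)}$ and show that the spectral bound attains it.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a centrally symmetric convex polytope $\Pol\subseteq\R^n$ with nonempty interior, the set avoiding graph $G(\R^n,\partial\Pol)$ has vertex set $\R^n$ and edges
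\[
\{x,y\}\quad\mbox{with}\quad x-y\in\partial\Pol .
\]
It is the unit distance graph of the norm with unit ball $\Pol$.
We write $\chi(\Pol)$ for its chromatic number, $\chi_m(\Pol)$ for its measurable chromatic number and $m_1(\Pol)$ for the supremum of the upper densities of its measurable independent sets.
When $\Pol$ tiles $\R^n$ by translation, we have $\chi_m(\Pol)\leq 2^n$ and $m_1(\Pol)\geq 2^{-n}$.
Bachoc and Robins conjectured that $m_1(\Pol)=2^{-n}$, see \cite{BBMP}, which would give $\chi_m(\Pol)=2^n$.

In the literature, lower bounds are obtained one family at a time.
Bachoc, Bellitto, Moustrou and P\^echer \cite{BBMP} prove the conjecture in the plane, for cubes and for the Vorono\"{i} cells of the lattices $\mathrm{A}_n$.
For $\mathrm{D}_n$, they come within a factor $4/3$.
The theorem of Frankl and Wilson \cite{FW} gives exponential growth for norms that are invariant under permutations of the coordinates.
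Hubert, Metzlaff, Moustrou and Riener \cite{HMMR} compute the spectral bound of \cite{BdCOV} for Vorono\"{i} cells with Weyl group symmetry.
They find that it is sharp for cubes, while their values for the hexagon, the rhombic dodecahedron and the $24$--cell stay below $2^n$.

Apart from the planar case, all these results use a large symmetry group, which a tile loses when its lattice is deformed.
One cannot expect a general principle to make up for this loss.
Indeed, Alon, Buci\'c and Davies \cite{ABD} recently showed that a typical norm on $\R^n$, in the sense of Baire category, has chromatic number at most $2n$.
The discrete analogue of the problem also has a small answer: for a lattice of Vorono\"{i}'s first kind, $n+1$ colors suffice to distinguish cells that share a facet \cite{DMMV}.

This article shows that the growth is nevertheless exponential for all tiles that are zonotopes, that is, Minkowski sums of segments.
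Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
e^{(n+2)/24}\;\leq\;\chi(\Pol)\;\leq\;\chi_m(\Pol)\;\leq\;2^n
\qquad\mbox{and}\qquad
2^{-n}\;\leq\; m_1(\Pol)\;\leq\; e^{-(n+2)/24}
\end{equation}
for every zonotope $\Pol$ that tiles $\R^n$.
The class contains the Vorono\"{i} cells of all lattices of the first kind, a set with nonempty interior in the space of lattices, in every dimension.
To our knowledge, no exponential lower bound was known for a generic such lattice.
We do not reach the base $2$ in general, and the conjecture itself remains open.

The first step, in Section~\ref{sec:zonotopes}, attaches to a tiling zonotope a regular subspace.
This subspace describes a part of $\partial\Pol$ in a way that does not depend on the lengths of the segments.
The second step, in Section~\ref{sec:bounds}, turns two kinds of configurations in the subspace into lower bounds.
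One kind gives cliques.
The other consists of the vertex stars of a graph.
Different stars overlap, so that the constraints they impose cannot simply be multiplied.
We resolve this with independent noise on the edges, through which each star sees its neighbors only approximately (Theorem~\ref{thm:certificate}).
Conditioning on noisy copies in order to add up information is familiar from communication complexity \cite{BJKS}, and the summation over stars is an instance of Shearer's inequality \cite{CGFS}.

In Section~\ref{sec:chromatic}, we apply these bounds.
Stars settle the graphical zonotopes (Theorem~\ref{thm:graphic}) and cliques settle their duals (Theorem~\ref{thm:cographic}).
Seymour's theorem \cite{Seymour} then gives \eqref{eq:main}.
We also obtain the conjectured base $2$ when the zonotope has $n+o(n)$ generators (Theorem~\ref{thm:few}).
This applies, for instance, to the lattices $\mathrm{A}_k\otimes\mathrm{A}_l$, and it shows that the spectral bound has the correct exponential order for them.

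\section{Zonotopes that tile space}\label{sec:zonotopes}

We first recall how finite weighted subgraphs control the quantities in \eqref{eq:main}.
We then collect the facts on regular matroids that we need, for which we refer to \cite{Oxley}.
All logarithms are natural.

\subsection{Set avoiding graphs}

For a finitely supported probability measure $\mu$ on $\R^n$, let $\alpha(\mu)$ be the maximum of $\mu(I)$ over the independent sets $I$ of $G(\R^n,\partial\Pol)$.
The \textbf{fractional chromatic number} is
\[
\chi_f(\Pol):=\sup_\mu\,\frac{1}{\alpha(\mu)} .
\]
Like $\chi$, $\chi_m$ and $m_1$, it is invariant under linear isomorphisms.
The next proposition is standard, see \cite{BBMP}.

\begin{proposition}\label{prop:basic}
The following statements hold.
\begin{enumerate}
\item We have $\chi_f(\Pol)\leq\chi(\Pol)\leq\chi_m(\Pol)$ and $m_1(\Pol)\leq 1/\chi_f(\Pol)$.
\item If $\Pol$ tiles $\R^n$ by translation, then $\chi_m(\Pol)\leq 2^n$ and $m_1(\Pol)\geq 2^{-n}$.
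\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1.} Every color class has $\mu$--measure at most $\alpha(\mu)$, which gives the first chain of inequalities.
If $A$ is measurable and independent, then $\sum_x\mu(x)\,\mathbf{1}_A(x+y)\leq\alpha(\mu)$ for all $y\in\R^n$.
Averaging over $y$ in large cubes bounds the upper density of $A$ by $\alpha(\mu)$.

\emph{2.} By \cite{McMullen80}, $\Pol$ tiles with a lattice $\Lambda$.
Fix a vector $\xi$ that is parallel to no facet.
For $x\in\R^n$, there is a unique $\lambda\in\Lambda$ with $x+\delta\,\xi\in\frac12(\lambda+\mathrm{int}\,\Pol)$ for all small $\delta>0$.
Color $x$ with the class of $\lambda$ modulo $2\Lambda$.
The difference of two points of the same color lies in $\Lambda+\mathrm{int}\,\Pol$, which is disjoint from $\partial\Pol$.
Each color class has density $2^{-n}$.
\end{proof}

\subsection{Regular subspaces}

Let $E$ be a finite set.
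A subspace $U\subseteq\R^E$ is called \textbf{regular}, if it is the row space of a totally unimodular matrix.
The matroid of the columns of that matrix depends only on $U$ and is called regular as well.
For $X\subseteq E$, we set
\[
U_X:=\{u\in U\,\vert\,u_e=0\mbox{ for all }e\notin X\},
\]
which we also regard as a subspace of $\R^X$.
It corresponds to contracting $E\setminus X$ and is again regular.
Every nonzero regular subspace contains a nonzero vector with entries in $\{0,\pm1\}$.

\begin{theorem}\label{thm:mcmullen}
\emph{\cite{McMullen75}, see also \cite{Erdahl}}
A zonotope that tiles $\R^n$ by translation is, up to a translation and a linear isomorphism, of the form
\[
\Pol=\sum_{e\in E}\ell_e\,[-a_e,a_e],
\]
where $\ell_e>0$ and the $a_e\in\R^n$ are the columns of a totally unimodular matrix of rank $n$.
\end{theorem}

From now on, $\Pol$ has this form with $n\geq1$.
We call $U:=\{(\sprod{\xi,a_e})_{e\in E}\,\vert\,\xi\in\R^n\}$ the \textbf{regular subspace of $\Pol$}.
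It has dimension $n$.
We have $\Pol=\pi([-1,1]^E)$ for the linear map
\[
\pi:\R^E\to\R^n,\quad x\mapsto\sum_{e\in E}\ell_e\,x_e\,a_e .
\]
The following lemma is the only geometric property of $\Pol$ that enters our lower bounds.

\begin{lemma}\label{lem:face}
Let $0\neq s\in U\cap\{0,\pm1\}^E$ and $d\in[-1,1]^E$.
If $d_e=s_e$ whenever $s_e\neq0$, then $\pi(d)\in\partial\Pol$.
\end{lemma}

\begin{proof}
Choose $\xi\neq0$ with $s_e=\sprod{\xi,a_e}$ for all $e$.
Then $\pi(d)\in\Pol$ and $\sprod{\xi,\pi(d)}=\sum_e\ell_e\,|s_e|$, which is the maximum of $\sprod{\xi,\cdot}$ on $\Pol$.
\end{proof}

\subsection{Cuts, flows and decomposition}

Let $\Gamma$ be an oriented graph with vertex set $V$ and edge set $E$.
Loops and parallel edges are allowed.
The \textbf{star} of $v\in V$ is the vector $s_v\in\{0,\pm1\}^E$ that equals $1$ on the edges from $v$ to another vertex, $-1$ on the edges from another vertex to $v$, and $0$ elsewhere.
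The stars span the \textbf{cut space} of $\Gamma$, and its orthogonal complement is the \textbf{flow space}.
Both are regular.
If $\Gamma$ is connected, then their dimensions are $|V|-1$ and $|E|-|V|+1$, respectively.

A regular subspace is determined by its matroid up to sign changes of the coordinates, and such sign changes reverse edges.
Hence, a regular subspace with graphic matroid is the cut space of a connected oriented graph, and one with cographic matroid is the flow space of such a graph.

\begin{example}\label{ex:lattices}~
\begin{enumerate}
\item A lattice is of \textbf{Vorono\"{i}'s first kind}, if it has a basis $b_1,\ldots,b_n$, such that, with $b_0:=-b_1-\ldots-b_n$, all the numbers $p_{ij}:=-\sprod{b_i,b_j}$ with $i\neq j$ are nonnegative.
Its Vorono\"{i} cell is a linear image of $\sum_{i<j}p_{ij}\,[e_j-e_i,\,e_i-e_j]$, where $e_0,\ldots,e_n$ is the standard basis of $\R^{n+1}$, see \emph{\cite{CS,DMMV}}.
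The regular subspace is the cut space of the connected graph on $\{0,\ldots,n\}$ whose edges are the pairs with $p_{ij}>0$.
Trees, cycles and complete graphs with equal weights give $\Z^n$, $\mathrm{A}_n$ and $\mathrm{A}_n^*$.
\item The \textbf{flow lattice} of a graph is the set of integer points in its flow space $U$.
Its Vorono\"{i} cell is the orthogonal projection of $[-1/2,1/2]^E$ to $U$, and its regular subspace is $U$, see \emph{\cite{BHN,DMMV}}.
The complete bipartite graph $K_{k+1,l+1}$ gives $\mathrm{A}_k\otimes\mathrm{A}_l$.
\end{enumerate}
\end{example}

In a certain sense, these two examples generate all others.
Denote by $r$ the rank function of a matroid.
For a partition $E=X\sqcup Y$, we set $\lambda(X):=r(X)+r(Y)-r(E)$.

\begin{theorem}\label{thm:seymour}
\emph{\cite{Seymour}, see also \cite[Chapter 13]{Oxley}}
An internally $4$--connected regular matroid is graphic, cographic or isomorphic to the rank $5$ matroid $R_{10}$.
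That is, every other regular matroid has a partition $E=X\sqcup Y$ with one of the following properties.
\begin{enumerate}
\item $\lambda(X)=0$ and $|X|,|Y|\geq1$.
\item $\lambda(X)\leq1$ and $|X|,|Y|\geq2$.
\item $\lambda(X)\leq2$ and $|X|,|Y|\geq4$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:split}
Let $U\subseteq\R^E$ be a regular subspace of dimension $n\geq6$, which is neither a cut space nor a flow space.
Then there is a partition $E=X\sqcup Y$ with
\[
1\leq\dim U_X,\ \dim U_Y\leq n-1
\qquad\mbox{and}\qquad
\dim U_X+\dim U_Y\geq n-2 .
\]
\end{corollary}

\begin{proof}
Delete the loops of the matroid and keep one element of each parallel class.
The classes of graphic and of cographic matroids are closed under adding loops and parallel elements.
So the resulting simple matroid is neither graphic nor cographic, and it has rank $n\geq6$.
Let $X,Y$ be a partition from Theorem~\ref{thm:seymour}.

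In a simple regular matroid, sets with at least $1$, $2$ and $4$ elements have rank at least $1$, $2$ and $3$, respectively.
Thus, $r(X),r(Y)\geq\lambda(X)+1$ in all three cases.
Put each deleted element on the side of its parallel class, and the loops on either side.
This changes no rank.
We obtain
\[
\dim U_X=n-r(Y)=r(X)-\lambda(X)\geq1
\]
and likewise $\dim U_Y\geq1$.
Finally, $\dim U_X+\dim U_Y=n-\lambda(X)$ lies between $n-2$ and $n$.
\end{proof}

\section{Lower bounds from cliques and stars}\label{sec:bounds}

In the previous section, we have replaced the zonotope by its regular subspace $U$.
We now describe configurations in $U$ that force $\chi_f(\Pol)$ to be large.

\subsection{Cliques and the spectral bound}

A nonempty set $\Cl\subseteq\{0,1\}^E$ is called a \textbf{clique for $U$}, if it is contained in a single coset of $U$.
For a finite Borel measure $\beta$ on $\partial\Pol$ with real Fourier transform $\widehat\beta$, the \textbf{spectral bound} of \cite{BdCOV} reads
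\begin{equation}\label{eq:spectral}
\chi_m(\Pol)\geq 1-\frac{\sup\widehat\beta}{\inf\widehat\beta}.
\end{equation}

\begin{proposition}\label{prop:clique}
Let $\Cl$ be a clique for $U$ with $|\Cl|\geq2$.
Then $\pi(\Cl)$ consists of $|\Cl|$ pairwise adjacent points of $G(\R^n,\partial\Pol)$.
Furthermore, there is a measure for which the right hand side of \eqref{eq:spectral} is at least $|\Cl|$.
\end{proposition}

\begin{proof}
For distinct $c,c'\in\Cl$, we apply Lemma~\ref{lem:face} with $d=s=c-c'$.
For the second statement, let $\beta$ be the sum of the Dirac measures at the points $\pi(c-c')$ with $c\neq c'$.
Then
\[
\widehat\beta(\xi)=\Big|\sum_{c\in\Cl}\exp(2\pi\mathrm{i}\,\sprod{\xi,\pi(c)})\Big|^2-|\Cl| .
\]
This function has mean zero, supremum $|\Cl|^2-|\Cl|$ and infimum at least $-|\Cl|$.
\end{proof}

\begin{remark}\label{rem:cube}
For the cut space of the complete graph on $N$ vertices, the cube $\{0,1\}^E$ is too small to give an exponential bound.
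Its points are tournaments, and Lemma~\ref{lem:face} joins two of them when they direct some cut in opposite ways.
Color each tournament with a vertex from which all other vertices can be reached.
This vertex lies on the source side of every directed cut, and so the coloring is proper and has $N$ colors.
The configurations of the next subsection therefore leave the cube.
\end{remark}

\subsection{An entropy inequality for overlapping stars}

\begin{definition}\label{def:certificate}
A \textbf{certificate} for a regular subspace $U\subseteq\R^E$ is a pair $(\Gamma,\Cl)$ with the following properties.
\begin{enumerate}
\item $\Gamma$ is an oriented graph without loops or isolated vertices, possibly empty.
Its edge set is a subset $X\subseteq E$, and each of its stars, extended by zero, belongs to $U$.
\item $\Cl$ is a clique for $U$, whose elements vanish on $X$.
\end{enumerate}
If $\Gamma$ has $N$ vertices, then the \textbf{value} of the certificate is $N/22+\log|\Cl|$.
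\end{definition}

We write $\Ent$ for the Shannon entropy and $\tv(\cdot,\cdot)$ for the total variation distance between the laws of two random variables.
Pinsker's inequality states that this distance is at most $\sqrt{D/2}$, where $D$ is the relative entropy \cite{CT}.
We also use Shearer's inequality \cite{CGFS} in the following form.
If every coordinate of a random vector belongs to exactly two sets of a family, then the entropies of the corresponding subvectors sum to at least twice the entropy of the vector.
The same holds for conditional entropies.

\begin{theorem}\label{thm:certificate}
If the regular subspace of $\Pol$ has a certificate $(\Gamma,\Cl)$ with $N$ vertices, then
\[
\chi_f(\Pol)\geq|\Cl|\,e^{N/22}.
\]
\end{theorem}

\begin{proof}
For $N=0$, this follows from Proposition~\ref{prop:clique}.
Let $N\geq2$ and denote by $V$ and $X$ the vertex set and the edge set of $\Gamma$.

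\medskip
\emph{1. The weighted subgraph.}
Let $\mathcal{E}$ be the set of arrays $\varepsilon=(\varepsilon_{uv})$, indexed by the ordered pairs of distinct vertices, with $\varepsilon_{uv}=-\varepsilon_{vu}\in\{\pm1/2\}$.
All pairs are included, adjacent or not, so that $|\mathcal{E}|=2^{\binom N2}$.
Fix an integer $L\geq1$ and set $\Omega:=\{1,\ldots,L\}^V\times\mathcal{E}\times\Cl$.
For $(t,\varepsilon,c)\in\Omega$, we define $x(t,\varepsilon,c)\in\R^E$ by
\[
x(t,\varepsilon,c)_e:=
\begin{cases}
(t_u-t_v+\varepsilon_{uv})/3, & \mbox{if $e\in X$ goes from $u$ to $v$,}\\
c_e, & \mbox{if $e\notin X$.}
\end{cases}
\]
If $e\in X$ joins $v$ and $u$, in either direction, then
\begin{equation}\label{eq:star}
(s_v)_e\;x(t,\varepsilon,c)_e=\frac{t_v-(t_u+\varepsilon_{uv})}{3}.
\end{equation}

Let $\mu$ be the image of the uniform measure on $\Omega$ under $\pi\circ x$.
Let $I$ be an independent set with $\mu(I)>0$ and $J\subseteq\Omega$ be its preimage, so that $\mu(I)=|J|/|\Omega|$.
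In steps \emph{2.} to \emph{5.}, $(t,\varepsilon,c)$ is a uniformly random element of $J$.
We also take a uniformly random $\eta\in\{\pm1/2\}^V$, independent of $(t,\varepsilon,c)$, and set $w:=t+\eta$.

\medskip
\emph{2. Entropy deficits.}
With $\varepsilon_{\cdot v}:=(\varepsilon_{uv})_{u\neq v}$, we define the nonnegative numbers
\begin{align*}
a&:=\tbinom N2\log2-\Ent(\varepsilon\,|\,t), &
a_v&:=(N-1)\log2-\Ent(\varepsilon_{\cdot v}\,|\,t),\\
b&:=N\log2-\Ent(\eta\,|\,w), &
b_v&:=\log2-\Ent(\eta_v\,|\,w).
\end{align*}
Each pair of vertices contributes to exactly two of the vectors $\varepsilon_{\cdot v}$.
By Shearer's inequality and by subadditivity of the entropy,
\begin{equation}\label{eq:shearer}
\sum_{v\in V}a_v\leq2a
\qquad\mbox{and}\qquad
\sum_{v\in V}b_v\leq b .
\end{equation}

Two elements of $J$ cannot differ only in their last component, because their images would be adjacent by Lemma~\ref{lem:face}.
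Hence, $\log|J|=\Ent(t)+\Ent(\varepsilon\,|\,t)$.
The pairs $(t,\eta)$ and $(w,\eta)$ determine each other, and so $\Ent(t)+N\log2=\Ent(w)+\Ent(\eta\,|\,w)$.
Each $w_v$ takes at most $L+1$ values.
It follows that $\Ent(t)\leq N\log(L+1)-b$ and
\begin{equation}\label{eq:size}
\mu(I)\leq\Big(1+\frac1L\Big)^N\,\frac{e^{-a-b}}{|\Cl|}.
\end{equation}
It remains to show that $a+b\geq N/22$.

\medskip
\emph{3. The view from a vertex.}
For $v\in V$, consider the random vectors
\[
y_v:=\big(t_v,\,(t_u+\varepsilon_{uv})_{u\neq v}\big)
\qquad\mbox{and}\qquad
z_v:=\big(t_v,\,(w_u)_{u\neq v}\big),
\]
and let $\tau$ be the map that adds $1$ to the first coordinate.
We claim that the laws of $y_v$ and $\tau^3y_v$ have disjoint supports.

Otherwise, there are two elements $(t',\varepsilon',c')$ and $(t'',\varepsilon'',c'')$ of $J$ with
\[
t''_v=t'_v+3
\qquad\mbox{and}\qquad
t''_u+\varepsilon''_{uv}=t'_u+\varepsilon'_{uv}\quad\mbox{for all }u\neq v .
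\]
In particular, $|t''_u-t'_u|\leq1$ for $u\neq v$.
Set $d:=x(t'',\varepsilon'',c'')-x(t',\varepsilon',c')$.
By \eqref{eq:star}, we have $d_e=(s_v)_e$ on the edges at $v$.
On the other edges of $\Gamma$, we have $|d_e|\leq(1+1+1)/3=1$.
Outside $X$, we have $|d_e|=|c''_e-c'_e|\leq1$.
Since $0\neq s_v\in U$, Lemma~\ref{lem:face} gives $\pi(d)\in\partial\Pol$.
This contradicts the independence of $I$ and proves the claim.

By the triangle inequality, we obtain
\begin{equation}\label{eq:triangle}
1=\tv(y_v,\tau^3y_v)\leq2\,\tv(y_v,z_v)+3\,\tv(z_v,\tau z_v).
\end{equation}

\medskip
\emph{4. Bounding the two distances.}
The vectors $y_v$ and $z_v$ are obtained by applying the same function to $(t,\varepsilon_{\cdot v})$ and to $(t,(\eta_u)_{u\neq v})$.
The relative entropy of the first pair with respect to the second is $a_v$.
By Pinsker's inequality,
\begin{equation}\label{eq:first}
\tv(y_v,z_v)\leq\sqrt{a_v/2}.
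\end{equation}

Next, let $p(j,\omega)$ be the probability that $z_v=(j,\omega)$, where $j\in\Z$.
Then
\[
\tv(z_v,\tau z_v)=\frac12\sum_{j,\omega}|p(j,\omega)-p(j+1,\omega)| .
\]
The event $\{w_v=j+1/2,\ (w_u)_{u\neq v}=\omega\}$ splits according to the sign of $\eta_v$ into two parts with probabilities $p(j,\omega)/2$ and $p(j+1,\omega)/2$.
Let $\eta'$ be uniform on $\{\pm1/2\}$ and independent of $w$.
Then
\[
\tv\big((\eta_v,w),(\eta',w)\big)=\frac14\sum_{j,\omega}|p(j,\omega)-p(j+1,\omega)| .
\]
The relative entropy of $(\eta_v,w)$ with respect to $(\eta',w)$ is $b_v$.
A second application of Pinsker's inequality yields
\begin{equation}\label{eq:second}
\tv(z_v,\tau z_v)\leq2\sqrt{b_v/2}=\sqrt{2\,b_v}.
\end{equation}

\medskip
\emph{5. Summation.}
We insert \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:triangle}.
By the Cauchy--Schwarz inequality,
\[
1\leq\Big(2\sqrt{a_v/2}+3\sqrt2\,\sqrt{b_v}\Big)^2\leq(4+18)\Big(\frac{a_v}{2}+b_v\Big).
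\]
Summing over $v$ and using \eqref{eq:shearer} gives $a+b\geq N/22$.
Hence, \eqref{eq:size} shows that $\alpha(\mu)\leq(1+1/L)^Ne^{-N/22}/|\Cl|$, and the statement follows with $L\to\infty$.
\end{proof}

Certificates on disjoint sets of coordinates can be combined.

\begin{lemma}\label{lem:sum}
Let $U\subseteq\R^E$ be regular and $E=X\sqcup Y$.
If $U_X\subseteq\R^X$ and $U_Y\subseteq\R^Y$ have certificates with values $\nu_1$ and $\nu_2$, then $U$ has a certificate with value $\nu_1+\nu_2$.
\end{lemma}

\begin{proof}
Take the disjoint union of the two graphs and the Cartesian product of the two cliques.
The stars, and the differences of elements of the product, lie in $U_X\oplus U_Y\subseteq U$.
\end{proof}

\section{Chromatic numbers of tiling zonotopes}\label{sec:chromatic}

We treat the two families of Example~\ref{ex:lattices} first and then deduce the general case.
After that, we turn to zonotopes with few generators.

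\subsection{Lattices of Vorono\"{i}'s first kind}

\begin{theorem}\label{thm:graphic}
The cut space of a connected graph with $n+1\geq2$ vertices has a certificate with value $(n+1)/22$.
In particular, the Vorono\"{i} cell $\Pol$ of every $n$--dimensional lattice of the first kind satisfies
\[
\chi(\Pol)\geq\chi_f(\Pol)\geq e^{(n+1)/22}.
\]
\end{theorem}

\begin{proof}
Take the graph itself, without its loops, together with $\Cl=\{0\}$.
Then apply Theorem~\ref{thm:certificate}.
\end{proof}

\subsection{Flow lattices}

Let $\Gamma$ be an oriented graph with edge set $E$.
We identify $c\in\{0,1\}^E$ with the orientation obtained by reversing the edges with $c_e=1$.
In particular, a loop has two orientations.
Two orientations lie in the same coset of the flow space if and only if they have the same in--degree at every vertex.
These classes of orientations are studied in \cite{Gioan}.
We denote the size of the largest class by $\kappa(\Gamma)$.

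The expansion in the following proof is a standard device for counting orientations with degree constraints, see \cite{BC}.

\begin{lemma}\label{lem:cubic}
If $\Gamma$ is a cubic graph with $N$ vertices, then $\kappa(\Gamma)\geq(9/8)^{N/2}$.
\end{lemma}

\begin{proof}
Choose one of the $2^{3N/2}$ orientations uniformly at random.
For a half--edge $h$, set $\sigma_h:=1$ if it points toward its vertex and $\sigma_h:=-1$ otherwise.
The two halves of an edge have opposite signs, and different edges are independent.

A vertex with half--edges $h_1,h_2,h_3$ has in--degree $1$ or $2$ if and only if the three signs are not all equal.
The indicator of this event is
\[
\tfrac14\big(3-\sigma_{h_1}\sigma_{h_2}-\sigma_{h_1}\sigma_{h_3}-\sigma_{h_2}\sigma_{h_3}\big).
\]
We expand the product of these indicators over all vertices.
A term selects two half--edges at each of some $j$ vertices.
Its expectation vanishes, unless the selected half--edges form $j$ complete edges.
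In that case, the $j$ vertices and the $j$ edges each contribute a factor $(-1)^j$, and the term is positive.
The expectation of the product is therefore at least its constant term $(3/4)^N$.

Thus, at least $2^{3N/2}(3/4)^N$ orientations have all in--degrees in $\{1,2\}$.
They fall into at most $2^N$ classes, and one of these has size at least $2^{3N/2}(3/8)^N=(9/8)^{N/2}$.
\end{proof}

\begin{theorem}\label{thm:cographic}
A flow space of dimension $n\geq2$ has a clique of size at least $(9/8)^{n-1}$.
In particular, for the Vorono\"{i} cell $\Pol$ of an $n$--dimensional flow lattice, the graph $G(\R^n,\partial\Pol)$ contains a complete subgraph of that size.
\end{theorem}

\begin{proof}
We may assume that the graph $\Gamma$ is connected.
Each of the following operations produces a connected graph $\Gamma'$ with a flow space of the same dimension and with $\kappa(\Gamma')\leq\kappa(\Gamma)$.
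\begin{enumerate}
\item Delete a vertex of degree $1$.
A class of $\Gamma'$ extends to $\Gamma$ by fixing the direction of the deleted edge.
\item Replace a vertex of degree $2$ and its two edges by a single edge.
A class of $\Gamma'$ lifts to $\Gamma$ by directing the two edges consistently.
Note that the two edges are distinct, because $n\geq2$.
\item Split a vertex of degree at least $4$ into two vertices of degree at least $3$, joined by a new edge.
Forgetting the new edge maps a class of $\Gamma'$ into a class of $\Gamma$.
This map is injective, since no nonzero flow is supported on the new edge alone.
\end{enumerate}
We apply the first two operations as long as possible, and then the third.
The result is a connected cubic graph, which has $2(n-1)$ vertices.
Now the statement follows from Lemma~\ref{lem:cubic} and Proposition~\ref{prop:clique}.
\end{proof}

\subsection{Arbitrary tiling zonotopes}

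\begin{theorem}\label{thm:main}
Let $\Pol$ be a centrally symmetric zonotope that tiles $\R^n$ by translation.
Then
\[
e^{(n+2)/24}\leq\chi_f(\Pol)\leq\chi(\Pol)\leq\chi_m(\Pol)\leq2^n
\qquad\mbox{and}\qquad
2^{-n}\leq m_1(\Pol)\leq e^{-(n+2)/24}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:basic} and Theorems~\ref{thm:mcmullen} and~\ref{thm:certificate}, it suffices to show that every regular subspace $U\subseteq\R^E$ of dimension $n\geq1$ has a certificate with value at least $(n+2)/24$.
We argue by induction on $n$.

Assume that $n\leq14$ and choose $0\neq s\in U\cap\{0,\pm1\}^E$.
The positive part and the negative part of $s$ form a clique with two elements.
Together with the empty graph, this is a certificate with value $\log2>16/24$.

Now let $n\geq15$.
If $U$ is a cut space, then Theorem~\ref{thm:graphic} gives the value $(n+1)/22\geq(n+2)/24$.
If $U$ is a flow space, then Theorem~\ref{thm:cographic} gives a value of at least $(n-1)\log(9/8)\geq(n+2)/24$.

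Otherwise, let $E=X\sqcup Y$ be the partition from Corollary~\ref{cor:split}.
The induction hypothesis applies to $U_X$ and to $U_Y$.
By Lemma~\ref{lem:sum}, $U$ has a certificate with value at least
\[
\frac{\dim U_X+2}{24}+\frac{\dim U_Y+2}{24}\geq\frac{n+2}{24}. \qedhere
\]
\end{proof}

\subsection{Zonotopes with few generators}

When the number of segments is close to the dimension, cliques alone give the conjectured base.
The proof uses the lemma of Sauer and Shelah \cite{Sauer,Shelah}: if $R\subseteq\{0,1\}^E$ has more than $\sum_{j\leq k}\binom{|E|}{j}$ elements, then its projection to some set of $k+1$ coordinates is surjective.
Related applications of this lemma to orientations appear in \cite{KM}.

\begin{theorem}\label{thm:few}
Let $\Pol$ be a sum of $m$ segments that tiles $\R^n$ by translation.
Then its regular subspace has a clique $\Cl$ with
\[
|\Cl|\geq2^m\Big/\sum_{j=0}^{m-n}\binom mj .
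\]
In particular, if $m=n+o(n)$, then $\chi(\Pol)$, $\chi_m(\Pol)$, $1/m_1(\Pol)$ and the optimal spectral bound are all of the form $2^{n-o(n)}$.
\end{theorem}

\begin{proof}
After merging parallel segments, which only improves the bound, we have $|E|=m$.
Order $E$, and let $R\subseteq\{0,1\}^E$ contain the lexicographically smallest point of $\{0,1\}^E$ in each coset of $U$ that meets this cube.

Suppose that $R$ projects onto $\{0,1\}^X$ for some $X\subseteq E$ with $|X|=m-n+1$.
Since $|E\setminus X|=n-1$, we have $U_X\neq0$.
Choose $0\neq s\in U_X\cap\{0,\pm1\}^E$, whose first nonzero entry is $1$.
There is a point $c\in R$ with $c_e=1$ where $s_e=1$ and $c_e=0$ where $s_e=-1$.
Then $c-s\in\{0,1\}^E$ lies in the coset of $c$ and is lexicographically smaller, a contradiction.

Hence, $|R|\leq\sum_{j\leq m-n}\binom mj$, and one of the cosets contains at least $2^m/|R|$ points of the cube.
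For $m=n+o(n)$, the sum of binomial coefficients is $2^{o(n)}$.
The last statement then follows from Propositions~\ref{prop:basic} and~\ref{prop:clique}.
\end{proof}

\begin{corollary}\label{cor:dense}
For the flow lattices of connected graphs whose average degree tends to infinity, the Vorono\"{i} cells satisfy $m_1(\Pol)=2^{-n+o(n)}$ and $\chi(\Pol)=2^{n-o(n)}$.
This includes the lattices $\mathrm{A}_k\otimes\mathrm{A}_l$ with $k,l\to\infty$.
\end{corollary}

\begin{proof}
For a connected graph with $m$ edges and $N$ vertices, we have $m-n=N-1=o(m)$.
\end{proof}

\subsection{Discussion on the results}

Our finite subgraphs are constructed in $\R^E$ from the regular subspace alone and are mapped to $\R^n$ only afterwards.
Their edges come from Lemma~\ref{lem:face}, which holds for every choice of the lengths $\ell_e$.
This is why the bounds survive every deformation within the class, and why no measurability is required.
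By \cite{ABD}, they do not survive arbitrary perturbations of the norm: as close as we like to each of our zonotopes, there is a convex body with chromatic number at most $2n$.

The two mechanisms behave differently with respect to the spectral bound.
For flow lattices, Proposition~\ref{prop:clique} provides an atomic measure with an exponential bound, and in Corollary~\ref{cor:dense} this bound has the correct base.
So the gaps that are observed numerically in \cite{HMMR} need not be exponentially large in high dimensions.
The entropy argument for stars, on the other hand, produces no such measure.
We do not know whether the spectral bound is exponential for a generic lattice of the first kind.

We have not optimized the constants $22$ and $24$.
However, stars alone cannot give the base $2$.
Suppose that a graph with $N$ vertices has a perfect matching, and consider the points of $\R^E$ whose coordinates on the matching lie in $[0,1)+2\Z$.
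This set has density $2^{-N/2}$, and no difference of two of its points agrees with a star on the support of that star.
A proof of the conjecture for graphical zonotopes along these lines has to use the larger cuts as well.

\section*{Conclusion}

The chromatic number of $\R^n$ is exponential for every norm whose unit ball is a tiling zonotope, and the density of sets that avoid distance $1$ is exponentially small.
For this class, the conjecture of Bachoc and Robins therefore holds up to the base of the exponential.
With $n+o(n)$ generators, the base is correct as well.

Two problems remain.
The first is to close the gap between $e^{1/24}$ and $2$, beginning with the lattices of the first kind.
The second is to treat tiles that are not zonotopes.
For those, a substitute is needed both for the faces of Lemma~\ref{lem:face} and for the decomposition of Theorem~\ref{thm:seymour}.

\end{document}
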